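# Jordan's theorem for association schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an association scheme embedded in the unit sphere of $\mathbb R^m$ splits into boundedly many blocks, each of which is the orbital scheme of an abelian group extended by a group of bounded order. No automorphisms are assumed. For every $m$, this classifies all but finitely many primitive schemes with a multiplicity $m$. It also implies that the symmetric schemes with a faithful eigenspace of dimension $m$ are finite in number exactly when $m$ is odd. The proof rounds fractional automorphisms to true ones.

## 1. Introduction

An *association scheme* is a set $X$ of $n$ points with a colouring $r$ of $X\times X$ such that:

- the diagonal is one colour, denoted $1$;
- the transpose $s^*$ of each colour $s$ is a colour;
- the number of $c$ with $r(a,c)=s$ and $r(c,b)=t$ depends only on $s$, $t$ and $r(a,b)$.

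Commutativity is not assumed. The scheme is *symmetric* if $s^*=s$ for all $s$. Colour $s$ has valency $k_s$ and adjacency matrix $R_s$, and these matrices span a real algebra $\mathcal A$. The *multiplicities* of the scheme are those of the irreducible representations of $\mathcal A\otimes\mathbb C$ in $\mathbb C^X$. The representation on constant functions is called *principal*.

A *parabolic* is an equivalence relation that is a union of colours. The scheme is *primitive* if its only parabolics are equality and $X\times X$. Isomorphisms always preserve colours.

An *embedding* in $\mathbb R^m$ is an injection of $X$ into the unit sphere under which inner products depend only on colours. In a symmetric scheme, a primitive idempotent $E$ of rank $m$ gives the map $x\mapsto\sqrt{n/m}\,Ee_x$. If this map is injective, it is an embedding, and $E$ is called *faithful*.

For a finite abelian group $A$ and $H\le\operatorname{Aut}(A)$, let $\operatorname{Orb}(A,H)$ be the scheme on $A$ that colours $(a,b)$ by the $H$-orbit of $b-a$. It is commutative. Its eigenspaces are spanned by the $H$-orbits on the character group $\hat A$, and its parabolics correspond to the $H$-invariant subgroups of $A$ [5, §2.10].

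### The problem and previous results

Which schemes have a given multiplicity $m$? For the orbital scheme of a permutation group, Jordan's theorem on finite linear groups is available. A general scheme may have no nontrivial automorphisms. To my knowledge, the best previous results are the following.

- Bannai and Bannai [1] proved that the tetrahedron is the only primitive symmetric scheme with a multiplicity $3$.
- Bannai and Zhao [3] proved that exactly seven symmetric schemes have a faithful idempotent of rank $3$; see also van Dam, Koolen and Park [7]. Bannai and Zhao propose the case $m=4$, and describe its classification as "still somehow distant, as there are infinitely many such examples".
- For each $m\ge3$, finiteness is known for distance-regular graphs that are not complete multipartite (Godsil [9]), and for $Q$-polynomial schemes with first multiplicity $m$ (Martin and Williford [15]).
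- Muzychuk and Ponomarenko [16] proved that pseudocyclic schemes of fixed valency and large order come from Frobenius groups. In the commutative case, their hypothesis says that *all* nonprincipal multiplicities are equal.
- For general primitive schemes, Evdokimov and Ponomarenko [8] bounded the *smallest* nontrivial valency in terms of multiplicities. Known bounds on $n$ also involve the number of colours [2] or arithmetic data (Hanaki and Ponomarenko [11]).

### New results

**Theorem A.** There is a nondecreasing function $C(m)$, with $2^m\le C(m)\le 2^{2^{O(m^2\log 2m)}}$, for which the following holds. Every scheme with an embedding in $\mathbb R^m$ has a parabolic with at most $C(m)$ classes, all isomorphic to one scheme $\operatorname{Orb}(A,H)$ with $|H|\le C(m)$.

**Theorem B.** Let $n>C(4m)$. The primitive schemes on $n$ points with a nonprincipal multiplicity $m$ are exactly the schemes $\operatorname{Orb}(\mathbb F_p^d,H)$ with $p^d=n$, where $H\le GL_d(p)$ is irreducible and has an orbit of size $m$ on the nontrivial characters. In each of them:

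1. $d\le m$, and $H$ embeds in the symmetric group $S_m$;
2. every valency and every multiplicity divides $m!$;
3. the intersection numbers determine the scheme up to isomorphism.

Thus one nonprincipal multiplicity of a primitive scheme bounds all its valencies and multiplicities. For each $m$, only finitely many primitive schemes with that multiplicity are noncommutative or fail to come from a group.

For $m=4$, all but finitely many primitive symmetric examples lie in three families:

- $\operatorname{Orb}(\mathbb F_p,C_4)$ with $p\equiv1\pmod4$;
- $\operatorname{Orb}(\mathbb F_{p^2},C_4)$ with $p\equiv3\pmod4$;
- $\operatorname{Orb}(\mathbb F_p^2,D_8)$ with $p$ odd, where $D_8$ is the group of signed permutation matrices.

**Theorem C.** There are finitely many symmetric schemes, primitive or not, with a faithful primitive idempotent of rank $m$ if and only if $m$ is odd.

Section 9 gives consequences for spherical designs and graph limits. We do not list the finitely many exceptions. In the imprimitive case, we do not classify the ways in which the blocks of Theorem A can be joined.

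### Method

Section 3 resembles part of the idea behind Böker's tree distance [4], which builds on Tinhofer's fractional isomorphisms [17]: replace permutations by Markov operators that intertwine the adjacency operators, and use compactness to obtain uniform conclusions.

In any scheme, such Markov operators take every point to every other point. In a bounded dimension, compactness of the sphere forces a large scheme to have very close pairs. We show that, at small scales near a suitable point, the Markov operators can be rounded to isomorphisms. This produces a group to which Jordan's theorem applies.

Generic points are also used to construct automorphisms in [16]. Packing bounds for nearest neighbours appear in [1]. The greedy choice of generators in Section 6 is Gromov's short basis argument [10].

## 2. Preliminaries

We use two classical theorems.

**Jordan's theorem** (with Schur's bound [6, §36]). Every finite subgroup of $GL_m(\mathbb C)$ has a normal abelian subgroup of index at most $J(m)=\lceil(\sqrt{8m}+1)^{2m^2}\rceil$.

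**Warren's theorem** [18]. If $L\ge m$, then $L$ real polynomials of degree at most $D$ in $m$ variables realize at most $(4eDL/m)^m$ sign vectors in $\{+,-\}^L$.

The algebra $\mathcal A$ is closed under transposition and entrywise products. Each of its members has constant diagonal and is determined by any one column. The spectral projections of a symmetric member, including the projection onto its range, lie in $\mathcal A$.

Let $U$ be a set of colours with $1\in U=U^*$ and total valency at most $v$. Distance in the graph formed by these colours depends only on the colour of a pair, as the powers of $\sum_{s\in U}R_s$ show. So the components of this graph form a parabolic $\langle U\rangle$. The ball $B_j(x)$ of radius $j$ has at most $v^j$ points, and its size is independent of $x$.

We identify an embedded scheme with its image. The *length* of a colour is the Euclidean distance between the points of any pair of that colour. A colour-preserving map between subsets of $X$ preserves inner products, so it extends uniquely to a linear isometry between their spans.

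Call an embedding *central* if it has the form $x\mapsto\sqrt{n/m}\,Pe_x$, where $P$ is an orthogonal projection of rank $m$ in the centre of $\mathcal A$. The next lemma is a form of the inequality between degree and multiplicity in [8].

**Lemma 1.** A scheme with an embedding in $\mathbb R^m$ has a central embedding of dimension at most $m^2$.

*Proof.* Let $P_0\in\mathcal A$ project onto the range of the Gram matrix. The map $Q\mapsto Qe_x$ is injective from $P_0\mathcal A$ into that range. Hence $\dim\mathcal AP_0=\dim P_0\mathcal A\le m$.

Let $Q_1,\dots,Q_l$ be a basis of $\mathcal AP_0$, and let $P\in\mathcal A$ project onto the range of $\sum Q_iQ_i^{\mathsf T}$. This range is the sum of the ranges of the $Q_i$. It has dimension at most $m^2$, contains the range of $P_0$, and is $\mathcal A$-invariant. Since $\mathcal A$ is closed under transposition, $P$ is central. If $Pe_a=Pe_b$, then columns $a$ and $b$ of the Gram matrix agree, so $a=b$. ∎

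**Lemma 2.** In a central embedding of dimension $m$, the classes of any parabolic other than equality have diameter at least $1/\sqrt m$.

*Proof.* Let $E\in\mathcal A$ be the projection that averages over each class. Then $P(I-E)$ is a projection in $\mathcal A$. The squared distance from any point $x$ to the centroid of its class is
$$\frac nm\,\big(P(I-E)\big)_{xx}=\frac{\operatorname{rank}P(I-E)}m .$$
If this is zero, all classes are singletons. Otherwise it is at least $1/m$. ∎

## 3. Rounding fractional automorphisms

For $y,y'\in X$, define
$$M(a,a')=\begin{cases}1/k_s&\text{if }r(a,y)=r(a',y')=s,\\0&\text{if }r(a,y)\ne r(a',y').\end{cases}$$
This matrix is doubly stochastic and has $M(y,y')=1$. It is a fractional automorphism: $R_tM=MR_t$ for every colour $t$.

Indeed, put $s=r(a,y)$ and $u=r(b',y')$. Both products have $(a,b')$-entry $N/(k_sk_u)$, where $N$ counts the pairs $(c,d)$ with $r(c,y)=s$, $r(c,d)=t$ and $r(d,y)=u$. This count does not depend on $y$.

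Comparing the supports of the two products gives the following rule.

> **(T)** If $r(a,y)=r(a',y')$, then for every $b'$ there is $b$ with $r(a,b)=r(a',b')$ and $r(b,y)=r(b',y')$.

Where $r(\cdot,y)$ is locally injective, the support of $M$ contains a partial isomorphism.

**Lemma 3.** Let $x\in X$ and $x'\in F\subseteq X$. Let $N$ be the ball of radius $2$ about $x$ in the graph formed by the colours occurring on $F\times F$. Suppose that $r(x,y)=r(x',y')$ and that $r(\cdot,y)$ is injective on $N$. Then there is a colour-preserving map $f:F\to N$ with $f(x')=x$ and $r(f(a'),y)=r(a',y')$ for all $a'\in F$.

*Proof.* By (T), choose $f(a')$ with $r(x,f(a'))=r(x',a')$ and $r(f(a'),y)=r(a',y')$. For $a',b'\in F$, rule (T) gives $c$ with
$$r(f(a'),c)=r(a',b'),\qquad r(c,y)=r(b',y')=r(f(b'),y).$$
Both $c$ and $f(b')$ lie in $N$, so they are equal. ∎

Now let $X$ be embedded in $\mathbb R^m$. Say that $y$ *separates* a set of vectors if $\langle\cdot,y\rangle$ is injective on it. A linear subspace $V$ is *$K$-generic* if every set of at most $K$ vectors of $V$ is separated by some $y\in X$.

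Call a parabolic $T$ *Schurian* if, whenever $r(x,z)=r(x',z')\in T$, some isomorphism from the class of $x'$ to the class of $x$ sends $(x',z')$ to $(x,z)$. All classes are then isomorphic, and the colours on a class are the orbitals of its automorphism group.

**Proposition 4.** Let $1\in U=U^*$ have total valency at most $v$, and put $q=v^{m^2}$. If some ball $B_{4m}(x)$ lies in a $256q^6$-generic subspace $V$, then $\langle U\rangle$ is Schurian.

*Proof.* Let $Y$ be the class of $x$.

*Step 1: balls of radius $m$ span their classes.* Choose $y$ separating $B_{4m}(x)$, which has at most $q^4$ points. Given $x'\in X$, choose $y'$ with $r(x',y')=r(x,y)$. Apply Lemma 3 with $F=B_m(x')$, for which $N\subseteq B_{4m}(x)$. It gives an isomorphism $B_m(x')\to B_m(x)$ sending $x'$ to $x$.

Thus, for $j\le m$, the dimension $d_j$ of $\operatorname{span}B_j(a)$ is independent of $a$. As $1=d_0\le\dots\le d_m\le m$, we have $d_j=d_{j+1}$ for some $j<m$. For adjacent $a,b$ it follows that
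$$\operatorname{span}B_j(b)\subseteq\operatorname{span}B_{j+1}(a)=\operatorname{span}B_j(a).$$
So this span is constant on each class, and it contains the class. In particular, $\operatorname{span}Y\subseteq V$.

*Step 2: every colour in $\langle U\rangle$ has valency at most $q$.* Fix $x'$, with class $Y'$. Let $\Phi$ be the set of linear isometries $\operatorname{span}Y'\to\operatorname{span}Y$ that restrict to an isomorphism $B_m(x')\to B_m(x)$ sending $x'$ to $x$. Each is determined by the images of a basis chosen from $B_m(x')$, so $|\Phi|\le q$.

Let $z'\in Y'$ and let $r(x,z)=r(x',z')$. Choose $y$ separating $B_{4m}(x)\cup\{z\}\cup\Phi z'$. By (T), there is $y'$ with
$$r(x',y')=r(x,y),\qquad r(z',y')=r(z,y).\tag{1}$$
Lemma 3 gives $L\in\Phi$ with $\langle La',y\rangle=\langle a',y'\rangle$ for $a'\in B_m(x')$. By linearity this holds on $Y'$. Hence $\langle Lz',y\rangle=\langle z',y'\rangle=\langle z,y\rangle$, which forces $z=Lz'$. For fixed $z'$ there are therefore at most $q$ possible points $z$.

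*Step 3: a global isomorphism.* Keep $x',z',z$. Call $L\in\Phi$ *bad* if its restriction to $Y'$ is not a colour-preserving map into $X$. For each bad $L$, choose at most two points of $Y'$ that witness this.

Let $F$ consist of $B_m(x')$, the point $z'$, and all these witnesses. Then $|F|\le4q$. By Step 2, the set $N$ of Lemma 3 has at most $(16q^2\cdot q)^2=256q^6$ points. It lies in $Y\subseteq V$.

Choose $y$ separating $N$, and choose $y'$ satisfying (1). Lemma 3 gives a colour-preserving map $f$ on $F$. Its linear extension $L$ belongs to $\Phi$. It is not bad, since $F$ contains the witnesses for every bad map. Thus $L$ restricts to an isomorphism $Y'\to Y$. Finally, $z$ and $f(z')$ both lie in $N$ and have the same colour to $y$, so $Lz'=z$.

Composing these isomorphisms and their inverses proves the proposition. ∎

## 4. Short colours

**Lemma 5.** Take a central embedding of dimension $m$, and put $J=J(m)$ and $\varepsilon=1/(3J\sqrt m)$. Let $T$ be a Schurian parabolic generated by colours of length at most $\varepsilon$. Let $Y$ be a class of $T$, and let $G$ be its automorphism group, acting orthogonally on $\operatorname{span}Y$. Let $A$ be a normal abelian subgroup of $G$ of index at most $J$.

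(a) The group $A$ acts freely on $Y$. Hence point stabilizers in $G$ have order at most $J$, and colours in $T$ have valency at most $J$.

(b) If $x\in X$ and $s$ is any colour of length at most $\varepsilon$, then at most $J^{m+1}$ points $z\in Y$ satisfy $r(x,z)=s$.

*Proof.* We first prove a claim: *if all elements of a subgroup $A_0\le A$ move a point $z\in Y$ by at most $2\varepsilon$, then $A_0$ fixes $z$.*

The subgroup $A_0$ has at most $J$ conjugates, since $A$ centralizes it. Let $A_1\le A$ be the product of its conjugates under $G_z$. Each element of $A_1$ is a product of at most $J$ isometries that move $z$ by at most $2\varepsilon$. So $A_1z$ has diameter at most $2J\varepsilon<1/\sqrt m$.

Since $A_1G_z$ is a subgroup, the $G$-translates of $A_1z$ partition $Y$. The corresponding equivalence relation is $G$-invariant, so it is a union of colours on $Y$. As all classes of $T$ are isomorphic, these colours form a parabolic of $X$. Lemma 2 gives $A_1z=\{z\}$, proving the claim.

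(a) If $z,w\in Y$ and $|z-w|\le\varepsilon$, then $A_w$ moves $z$ by at most $2\varepsilon$. So $A_w\le A_z$. By connectivity, $A_w$ fixes all of $Y$ and is trivial.

(b) Let $Z$ be the set in question, and fix $z\in Z$ if it is nonempty. Let $\hat x$ be the projection of $x$ onto $\operatorname{span}Y$, and choose a basis $b_1,\dots,b_d\in Y$ of that span.

Suppose $g\in G$ and $gz\in Z$. Then $r(z,x)=r(gz,x)$, so (T) gives $c$ with $r(z,c)=r(gz,gb_i)=r(z,b_i)$ and $r(c,x)=r(gb_i,x)$. By (a), the first condition leaves at most $J$ candidates for $c$. Hence
$$\langle b_i,g^{-1}\hat x\rangle=\langle gb_i,x\rangle=\langle c,x\rangle$$
takes at most $J$ values as $g$ varies. So $g^{-1}\hat x$ takes at most $J^m$ values, and $|Z|\le J^m|G_{\hat x}|$.

Elements of $G_{\hat x}$ preserve distances from points of $Y$ to $x$, so they move $z$ by at most $2\varepsilon$. The claim and (a) give $A\cap G_{\hat x}=1$. Thus $|G_{\hat x}|\le J$. ∎

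## 5. Two polynomial lemmas

For a scheme embedded in $\mathbb R^m$, let $\mathcal P_j\subseteq\mathbb R^X$ consist of the restrictions of polynomials of degree at most $j$. Put $h_j=\dim\mathcal P_j\le(j+1)^m$.

The matrix with entries $(1+\langle a,b\rangle)^j$ belongs to $\mathcal A$. It has the expansion $\sum_{|\alpha|\le j}c_\alpha a^\alpha b^\alpha$ with all $c_\alpha>0$, so its range is $\mathcal P_j$. Therefore the orthogonal projection $\Pi_j$ onto $\mathcal P_j$ lies in $\mathcal A$, and all its diagonal entries equal $h_j/n$.

**Lemma 6.** Let $w$ be a positive integer and $D=(mw)^2$. If a subspace $V$ contains at least $n/w$ points of $X$, then some nonzero $p\in\mathcal P_D$ vanishes on $X\setminus V$.

*Proof.* Choose a linear form $\ell$ whose zeros in $X$ are exactly $X\cap V$. If no such $p$ exists, multiplication by $\ell$ is injective on $\mathcal P_j$ for all $j\le D$.

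The projection $Q$ onto $\ell\mathcal P_j\subseteq\mathcal P_{j+1}$ then has trace $h_j$. Also $Q_{xx}=0$ for $x\in X\cap V$, and $Q_{xx}\le h_{j+1}/n$ for all $x$. Thus $h_j\le(1-1/w)h_{j+1}$, and
$$1=h_0\le e^{-D/w}(D+1)^m.$$
This is impossible, since $D/w=m\sqrt D>m\ln(D+1)$. ∎

**Lemma 7.** Let $\sigma$ be a polynomial map of degree at most $D$ from $\mathbb R^m$ to a Euclidean space. If its image contains $N$ nonzero vectors with pairwise angles at least $\theta\in(0,\pi]$, then $N\le(100D/\theta)^{2m}$.

*Proof.* A random linear hyperplane separates a given pair of these vectors with probability at least $\theta/\pi$. Take $L=m+\lfloor(2\pi/\theta)\ln N\rfloor$ independent hyperplanes. Since $\binom N2e^{-\theta L/\pi}<1$, some choice gives the $N$ vectors distinct sign vectors in $\{+,-\}^L$.

Put $u=N^{1/m}$. Warren's theorem gives
$$u\le4eD\Big(1+\frac{2\pi}\theta\ln u\Big)\le\frac{8\pi eD}\theta\Big(\frac12+\ln u\Big)\le\frac{100D}\theta\sqrt u,$$
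where we used $u\ge1$ and $\ln u\le(2/e)\sqrt u$. ∎

## 6. Proof of Theorem A

By Lemma 1, we may assume that the embedding is central, given by a projection $P$ of rank $m$. This replaces $m$ by $m^2$ in the final bound. Put $J=J(m)$.

**A generic subspace.** For a positive integer $w$, define
$$D(w)=(mw)^2,\quad\kappa(w)=(100D(w))^{2m},\quad v(w)=1+2\kappa(w)J^{m+1},\quad K(w)=256\,v(w)^{6m^2}.$$
Set $w_m=1$ and $w_{d-1}=K(w_d)^2w_d$. Choose the least $d$ for which some subspace $V$ of dimension at most $d$ contains at least $n/w_d$ points of $X$. Then $1\le d\le m$. Write $D,\kappa,v,K$ for the values at $w_d$.

Every proper subspace of $V$ contains fewer than $n/(K^2w_d)$ points of $X$. Given at most $K$ vectors of $V$, the subspaces $V\cap(a-b)^\perp$, for distinct $a,b$ among them, are proper in $V$. They therefore cannot cover $X\cap V$. So $V$ is $K$-generic.

**A metric in which $V$ contains a ball.** Put
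$$\sigma(a)=\sqrt n\,\Pi_De_a,\qquad\partial(a,b)=|\sigma(a)-\sigma(b)|.$$
The coordinates of $\sigma$ lie in $\mathcal P_D$, so $\sigma$ extends to a polynomial map of degree at most $D$. We have $|\sigma(a)|^2=h_D$, and $\partial(a,b)$ depends only on $r(a,b)$. The range of $P$ consists of linear functions and so lies in $\mathcal P_D$. This gives
$$|a-b|\le\partial(a,b)/\sqrt m.\tag{2}$$

Take $p$ from Lemma 6, scaled to be a unit vector of $\mathbb R^X$, and choose $x$ with $|p(x)|\ge1/\sqrt n$. Since $\sqrt n\,p(a)=\langle p,\sigma(a)\rangle$, we obtain
$$\partial(a,x)<1\ \Longrightarrow\ p(a)\ne0\ \Longrightarrow\ a\in V.\tag{3}$$

Call a colour *short* if its $\partial$-length is at most $\delta=1/(5mJ)$. By (2), short colours satisfy the length condition of Lemma 5. By (3), we have $B_{4m}(x)\subseteq V$ in any graph formed by short colours.

**Adding short colours.** Let $T_0$ be equality. As long as some short colour lies outside $T_{i-1}$, let $s_i$ be one of least $\partial$-length $\ell_i$, and put
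$$U_i=\{1,s_1,s_1^*,\dots,s_i,s_i^*\},\qquad T_i=\langle U_i\rangle.$$
The lengths $\ell_i$ are nondecreasing. Let $c_i$ be the number of $T_{i-1}$-classes that contain an $s_i$-neighbour of $x$, and choose one such neighbour in each class.

Two chosen points $z,z'$, from stages $i\le j$, lie in different $T_{j-1}$-classes. Therefore
$$\partial(z,z')\ge\ell_j=\max\{\partial(x,z),\partial(x,z')\}.$$
So $\sigma(z)-\sigma(x)$ and $\sigma(z')-\sigma(x)$ make an angle of at least $\pi/3$. Lemma 7, applied to $\sigma-\sigma(x)$, gives $\sum_ic_i\le\kappa$.

We claim that every $T_i$ is Schurian. This is clear for $T_0$. If it holds for $T_0,\dots,T_{i-1}$, then Lemma 5(b) gives $k_{s_j}\le c_jJ^{m+1}$ for all $j\le i$. So $U_i$ has total valency at most $v$, and Proposition 4 shows that $T_i$ is Schurian.

**Conclusion.** The final parabolic $T$ contains every short colour. For points in different $T$-classes, the images under $\sigma$ therefore make an angle of at least $\delta/\sqrt{h_D}$. By Lemma 7, $T$ has at most $(100D\sqrt{h_D}/\delta)^{2m}$ classes.

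Take $Y,G,A$ as in Lemma 5. The $A$-orbits form a $G$-invariant partition of $Y$ into at most $J$ parts. As in that lemma, this defines a parabolic of $X$. Its classes are all isomorphic.

The setwise stabilizer of $Az$ in $G$ is $AG_z$, so the colours on $Az$ are the orbitals of $AG_z$. By Lemma 5(a), $A$ is regular on $Az$. Hence the scheme on $Az$ is $\operatorname{Orb}(A,H)$, where $H$ is the image of $G_z$ in $\operatorname{Aut}(A)$. In particular $|H|\le J$.

Finally, the definitions give $\log(2w_{d-1})\le(2m)^{O(1)}\log(2w_d)$. So both $J$ and the number of classes are at most $2^{(2m)^{O(m)}}$. Replacing $m$ by $m^2$ gives the stated bound. ∎

## 7. Proof of Theorem B

Let $X$ be primitive, with a nonprincipal multiplicity $m$. Then $\mathcal A\otimes\mathbb C$ contains a Hermitian idempotent $E$ of rank $m$ that annihilates constants. The matrix $E+\bar E\in\mathcal A$ is a positive multiple of the Gram matrix of unit vectors in $\mathbb R^{2m}$ with sum zero. The pairs with inner product $1$ form a parabolic different from $X\times X$. By primitivity, we have an embedding.

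Since $n>C(2m)$, the parabolic of Theorem A is not equality. Thus $X=\operatorname{Orb}(A,H)$. Primitivity says that $A$ has no proper nontrivial $H$-invariant subgroup. So $A=\mathbb F_p^d$, and $H$ is irreducible on $A$ and on $\hat A$. The multiplicity $m$ is the size of an orbit $O$ of nontrivial characters. Conversely, every such pair $(A,H)$ gives a primitive scheme with a multiplicity $m$.

By irreducibility, $O$ generates $\hat A$. Hence $d\le m$, and $H$ acts faithfully on $O$. All valencies and multiplicities are sizes of $H$-orbits. This proves statements 1 and 2.

For statement 3, let $X'$ have the same colours and intersection numbers as $X$. The map $R_s\mapsto R'_s$ preserves products, transposes and traces. It therefore sends the Gram matrix of $X$ to a symmetric matrix with the same spectrum, which gives an embedding of $X'$ in $\mathbb R^{2m}$.

Give all pairs between $X$ and $X'$ one new colour. This makes $X\sqcup X'$ a scheme, and placing the two parts in orthogonal subspaces embeds it in $\mathbb R^{4m}$. Its parabolic from Theorem A is not equality. So either the classes are $X$ and $X'$, which are then isomorphic, or there is one class. In the latter case, a translation carries a point of $X$ into $X'$, and hence carries $X$ onto $X'$. ∎

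The value $m!$ is attained, for $m\ge2$ and large $p$, by $S_m$ acting on the sum-zero subspace of $\mathbb F_p^m$.

For the symmetric case with $m=4$, the prime $p$ is odd and $O=\{\chi,\bar\chi,\psi,\bar\psi\}$. So $H$ is a transitive subgroup of $D_8$. The group $C_2\times C_2$ has no faithful irreducible representation over $\mathbb F_p$. Those of $C_4$ and $D_8$ give the three families in the introduction.

## 8. Proof of Theorem C

For even $m$ and primes $p\equiv1\pmod m$, the subgroup of order $m$ in $\mathbb F_p^\times$ contains $-1$. It gives a primitive symmetric scheme with a faithful idempotent of rank $m$. There are infinitely many such primes.

Conversely, take a sequence of symmetric schemes with $n\to\infty$, each embedded by a faithful primitive idempotent of rank $m$. We show that $m$ is even. We pass to subsequences freely and suppress the index. Put $C=C(m)$.

**Characters on the blocks.** Let $T$ be the parabolic of Theorem A. Identify each class with $\operatorname{Orb}(A,H)$, and write $\oplus$ for addition in $A$.

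The coordinate functions of the embedding belong to one common eigenspace of the matrices $R_t$, $t\in T$. Their restrictions to any class therefore lie in the span of a single orbit $O\subseteq\hat A$, the same for all classes. We have $|O|\le C$ and $\bar O=O$. By faithfulness, $O$ generates $\hat A$. So the common order of its members is at least $|A|^{1/C}$, which tends to infinity.

For each class $Y$ there are vectors $e_{Y,\chi}\in\mathbb C^m$ with
$$a=\sum_{\chi\in O}\chi(a)\,e_{Y,\chi}\qquad(a\in Y).$$
Together these vectors span $\mathbb C^m$, and $\overline{e_{Y,\chi}}=e_{Y,\bar\chi}$. Label the pairs $(Y,\chi)$ by a fixed finite set, compatibly with conjugation.

The matrix $R_s$ commutes with the adjacency matrix of $T$, and their product is constant on pairs of colour $s$. Hence every nonzero $Y\times Y'$ block of $R_s$ has constant row and column sums, with a value depending only on $s$.

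Define $\lambda(Y,\chi;Y',\psi)$ to be the maximum, over colours $s$ occurring on $Y\times Y'$ and constants $\zeta$, of
$$\Pr[\psi(b)=\zeta\chi(a)],$$
where $(a,b)$ is uniform among the pairs of colour $s$ in $Y\times Y'$. We may assume that all these numbers converge. Call $(Y,\chi)$ and $(Y',\psi)$ *linked* if the limit is positive. Linking is reflexive, symmetric and preserved by conjugation.

**(i) Linking is transitive.** Take links from $(Y,\chi)$ to $(Y',\psi)$ and from $(Y',\psi)$ to $(Y'',\xi)$, with colours $s_1,s_2$ and probabilities $\lambda_1,\lambda_2$. Sample their pairs $(a,b)$ and $(b',c)$ independently. For some $t\in A$, conditionally on $b'=b\oplus t$, both defining equations hold with probability at least $\lambda_1\lambda_2$. Together they imply $\xi(c)=\zeta\chi(a)$ for a fixed $\zeta$.

Now start at a uniform point of $X$ and take three random steps, of colours $s_1$, $r(b,b\oplus t)$ and $s_2$. With probability at least $C^{-4}$, the walk visits $Y,Y',Y',Y''$ and its middle step is translation by $t$. Conditionally on this event, it has the distribution just described.

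The law of the two endpoints of the unconditioned walk is a matrix in $\mathcal A$. It is therefore a mixture of uniform distributions on colours. Hence $\lambda(Y,\chi;Y'',\xi)\ge\lambda_1\lambda_2C^{-4}$.

**(ii) The pair $(Y,\chi)$ is not linked to $(Y,\bar\chi)$.** For fixed $t$ and $\zeta$, the equation $\bar\chi(a\oplus t)=\zeta\chi(a)$ prescribes $\chi(a)^2$. It holds for at most a fraction $2/\operatorname{ord}(\chi)$ of the points $a$, and this tends to zero.

**(iii) Unlinked pairs have orthogonal vectors.** We may assume that each Hermitian product $\langle e_{Y,\chi},e_{Y',\psi}\rangle$ is always zero or always nonzero along the sequence. Suppose it is nonzero for $\chi=\chi_0$. Put $f(a)=\langle a,e_{Y',\psi}\rangle$ for $a\in Y$. Then $f$ is a combination of characters in $O$, with nonzero coefficient at $\chi_0$.

Fix a colour $s$ occurring on $Y\times Y'$. For $(a,b)\in Y\times Y'$ of this colour, Fourier inversion gives
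$$\frac{f(a)}{\psi(b)}=\frac1{|A|}\sum_{t\in A}\psi(t)\,\langle a,b\oplus t\rangle.$$
The function $t\mapsto\langle a,b\oplus t\rangle$ lies in the span of $O$, so it is determined by its values at $|O|$ suitable fixed points. By (T), each of these values has at most $C$ possibilities, because colours in $T$ have valency at most $C$. Thus
$$f(a)/\psi(b)\in\Omega\tag{4}$$
for a set $\Omega$ of size at most $C^C$. Every $a\in Y$ occurs in such a pair, so
$$\prod_{\omega\in\Omega}\big(f\bar f-|\omega|^2\big)=0\quad\text{on }Y.\tag{5}$$

By a diagonal argument, assume that each integer relation among the characters in $O$ eventually holds or eventually fails. Let $\Lambda$ be the quotient of $\mathbb Z^O$ by the finitely generated group of relations that eventually hold. Far enough along the sequence we have a homomorphism $\Lambda\to\hat A$, injective on any prescribed finite set. Write $\Lambda=\Theta\times\mathbb Z^l$ with $\Theta$ finite.

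Regard $f$ as an element of $\mathbb C[\Lambda]$. Identity (5) involves only a fixed finite subset of $\Lambda$. By linear independence of characters, it eventually holds in $\mathbb C[\Lambda]$.

Each character $\varphi$ of $\Theta$ specializes $f$ to a Laurent polynomial $f_\varphi\in\mathbb C[\mathbb Z^l]$. This ring is a domain, so (5) makes $f_\varphi\overline{f_\varphi}$ constant. Hence $f_\varphi$ is zero or a unit, and the units are the nonzero multiples of monomials.

As the coefficient of $f$ at $\chi_0$ is nonzero, Fourier inversion on $\Theta$ gives a $\varphi$ for which $f_\varphi$ involves the monomial $(\chi_0)_\varphi$. Then $f_\varphi=c\,(\chi_0)_\varphi$ with $c\ne0$. The points $a\in A$ whose evaluation on $\Theta$ equals $\varphi$ form a fraction $1/|\Theta|$ of $A$. At these points $f(a)=c\chi_0(a)$. With (4), this gives
$$\lambda(Y,\chi_0;Y',\psi)\ge\frac1{|\Theta|\,C^C},$$
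so the two pairs are linked.

By (i) and (iii), $\mathbb C^m$ is the orthogonal direct sum of the subspaces spanned by the linking classes. By (ii), conjugation pairs these classes without fixed points. Paired subspaces have equal dimension, so $m$ is even. ∎

## 9. Designs and graph limits

**Corollary D.** Let a scheme be embedded in $\mathbb R^m$.

1. All its multiplicities are at most $C(m)^2$.
2. If $m\ge3$, some polynomial of degree at most $2C(m)$ vanishes on $X$ but not on the whole sphere. In particular, $X$ is not a spherical $4C(m)$-design.

*Proof.* (1) Copy each primitive idempotent of $\operatorname{Orb}(A,H)$ onto every class. This gives idempotents of $\mathcal A\otimes\mathbb C$, of rank at most $C(m)^2$, that sum to $I$. Each irreducible representation is nonzero on one of them, and its multiplicity is at most the rank of that idempotent.

(2) Each class is an orbit of an abelian subgroup of $O(m)$. Such a group has an invariant subspace of dimension $1$ or $2$, with projection $Q$ say. So the class lies on a quadric $|Qu|^2=c$, which does not contain the sphere. Multiply these equations over all classes. The square of the product vanishes on $X$ and has positive integral over the sphere. ∎

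For $P$- and $Q$-polynomial schemes with at least three classes, Lansdown, Martin, Munemasa, Suda and Tanaka [13] prove the sharp bound $5$ on the strength of the $Q$-polynomial embedding when $m\ge3$. Corollary D has a much larger constant but covers all schemes.

Every regular graphon is a limit of regular graphs (Hladký and Hng [12]). The analogue for the regularity of association schemes fails, even for a vertex-transitive graphon. Restrictions on limits of vertex-transitive *graphs* are due to Lovász and Szegedy [14]; the next statement assumes no group. Write $t(F,G)$ for homomorphism density.

**Corollary E.** Let $W(u,v)=(1+\langle u,v\rangle)/2$ on the sphere $S^2$. There are $k$ and $\eta>0$ with the following property. If the edge set of a graph $G$ is a union of colours of a scheme, then $|t(F,G)-t(F,W)|>\eta$ for some graph $F$ of treewidth at most $2$ on at most $k$ vertices.

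*Proof.* We follow the compactness argument of [4, §4]. Suppose the statement fails. By compactness of the graphon space and the counting lemma, some such graphs $G_i$ converge to a graphon $U$ with the same treewidth-two densities as $W$.

Path densities show that $U$ is regular of degree $1/2$. Cycle densities show that its nonzero eigenvalues are $1/2,1/6,1/6,1/6$. So $U=1/2+Q/6$, where $Q$ is the kernel of a rank-three projection. Since
$$t(K_{2,j},U)=\iint(1/4+Q/36)^j$$
for every $j$, the function $Q/3$ has the same distribution as $\langle u,v\rangle$ on $S^2\times S^2$.

After relabelling, cut convergence implies convergence in operator norm [4, appendix]. So the spectral projections of the $G_i$ for normalized eigenvalues in $(1/12,1/4)$ eventually have rank three, and their kernels converge to $Q$ in $L^2$.

These projections lie in the adjacency algebras, so they map the vertices to $S^2$. Let $\nu_i$ be the resulting probability measures. Their inner-product distributions converge to that of the uniform measure. By the addition formula, the $\nu_i$-integral of each nonconstant spherical harmonic tends to zero. Hence $\int p^2\,d\nu_i\to1$ uniformly over polynomials $p$ of degree at most $2C(3)$ with mean square $1$ on $S^2$.

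However, the fibres of each map form a parabolic, and its image is an embedding of the quotient scheme [19]. By Corollary D, some such $p$ vanishes on the support of $\nu_i$. This is a contradiction. ∎
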